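\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,bm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Zeros of MOPRL: short proofs]{Zeros of multiple orthogonal polynomials: short proofs of location and interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of the theorems of Kozhan and Vaktn\"as on zeros of multiple orthogonal polynomials. Their location and interlacing criteria, for both type I and type II, follow from computing one determinant in two bases.

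Their theorems on type I polynomials of Nikishin systems follow from counting signs in one polynomial identity, which is supplied by Gauss quadrature. The argument needs neither the integral representation of the reciprocal of an $m$-function nor prior knowledge that Nikishin systems of two measures are perfect. Perfectness comes out of the same count.
\end{abstract}
\maketitle

\section{Introduction}

For a closed interval $\Gamma\subseteq\bbR$, we use $\calM(\Gamma)$ for the class of sign-definite Borel measures on $\Gamma$ that have infinite support and finite moments of every order. The orthogonal polynomials of such a measure have simple zeros in the interior $\mathring\Gamma$, and the zeros of neighbouring polynomials interlace~\cite{Chihara}. This paper concerns the counterparts of these two facts for several measures.

\smallskip

Take measures $\bm\mu=(\mu_1,\dots,\mu_r)$ on $\bbR$, possibly complex, whose moments are finite. Let $\bm n\in\bbN^r$, where $\bbN=\{0,1,\dots\}$, and put $\abs{\bm n}=n_1+\dots+n_r$. A type I polynomial is a vector $\bm A_{\bm n}=(A^{(1)}_{\bm n},\dots,A^{(r)}_{\bm n})$ with $\deg A^{(j)}_{\bm n}<n_j$ and
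\begin{equation}\label{eq:typeI}
\sum_{j=1}^r\int A^{(j)}_{\bm n}(x)x^k\,d\mu_j(x)=\delta_{k,\abs{\bm n}-1},\qquad 0\le k<\abs{\bm n}.
\end{equation}
A type II polynomial is a monic $P_{\bm n}$ of degree $\abs{\bm n}$ with
\begin{equation}\label{eq:typeII}
\int P_{\bm n}(x)x^i\,d\mu_j(x)=0,\qquad 0\le i<n_j,\quad 1\le j\le r.
\end{equation}
The index $\bm n$ is called normal when these equations are uniquely solvable, and $\bm\mu$ is called perfect when all indices are normal. See~\cite[Ch.~23]{Ismail} for background.

Kozhan and Vaktn\"as~\cite{KV} characterized the zeros of these polynomials through the Christoffel transforms
\[
(x-z)^\ell\bm\mu:=\big((x-z)^\ell\mu_1,\dots,(x-z)^\ell\mu_r\big)
\quad\text{and}\quad
\big((x-z)^\ell\mu_1,\mu_2,\dots,\mu_r\big).
\]
Normality for $\ell=1$ decides where the zeros lie (Theorem~\ref{thm:location}), and normality for $\ell=2$ decides whether they interlace (Theorem~\ref{thm:interlacing}). From these criteria they deduced location and interlacing of the type I zeros for Nikishin systems of two measures (Theorems~\ref{thm:NikLocation} and~\ref{thm:NikInterlacing}). We prove all four theorems in their full generality, including unbounded and touching intervals. Beyond linear algebra and calculus, we quote only the Gauss quadrature formula.

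In~\cite{KV} the criteria are established one at a time, by eight short implications. We replace these by one identity (Lemma~\ref{lem:twoBases}): a Wronskian and the corresponding transformed moment determinant agree up to a constant, because they come from two matrices of the same linear map. This covers both types and every $\ell$.

The larger saving concerns Nikishin systems. The proof in~\cite{KV} treats real, non-real, and multiple zeros separately. It reduces each transformed system to a new Nikishin system by a perturbation lemma, and then invokes the perfectness theorem of~\cite{DriSta,FidLop,FidLopb}. To reach $A^{(1)}_{\bm n}$ it also reverses the system, by representing $1/m_{\sigma_2}$ through the stripped (or inverse) measure of $\sigma_2$. All of these steps can be dropped. Only finitely many values of $m_{\sigma_2}$ matter, so we may replace it by a rational function $p/q$. The two components $A,B$ of a type I vector then satisfy a polynomial identity
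\[
Aq+Bp=wR,
\]
where $w$ has constant sign on the interval carrying $\sigma_2$. Evaluating at the zeros of $q$ counts the sign changes of $B$, and evaluating at the zeros of $p$ counts those of $A$. Perfectness, location, and interlacing are the cases $s=0,1,2$ of the resulting inequality~\eqref{eq:count}.

\smallskip

Section~\ref{ss:prelim} recalls three classical facts. The determinant identity and the sign count are proved in Section~\ref{ss:MOPRL}. We read off zero location from them in Section~\ref{ss:location}, and interlacing in Section~\ref{ss:interlacing}.

For $r=1$, the identity~\eqref{eq:WII} is a known relative of Christoffel's formula, see~\cite{Lec,Kra}. Christoffel-type formulas for $r\ge2$ can be found in~\cite{KVRational}. The link between interlacing and $(x-z)^2\bm\mu$ goes back to~\cite{HanVA}, and Lemma~\ref{lem:twoBases} is a determinantal form of the divisibility argument of~\cite{HanVA,KV}. For Nikishin systems, dividing by the polynomial $w$ and counting sign changes of linear combinations are standard techniques. In~\cite[Sect.~3.1]{Lop} they give location and interlacing for $A^{(r)}_{\bm n}$ when $n_1\ge\dots\ge n_r$. The bound for $B$ in Lemma~\ref{lem:signs} is essentially a case of~\cite[Lemma~2.1]{LopMed}, and the bound for $A$ can be derived from it by means of the inverse measure, as in~\cite[Sect.~2]{LopMed}. That measure is also used in the recent paper~\cite{Koz}. The function $p/q$ is a multipoint Pad\'e approximant, as in~\cite{GonLop}. Our contribution is to use it in place of the inverse measure, so that one elementary argument handles both components.

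\section{Preliminaries}\label{ss:prelim}

\subsection{Gauss quadrature}
\hfill\\

\begin{prop}[{\cite[Ch.~I, Sects.~5--6]{Chihara}}]\label{prop:Gauss}
For $\nu\in\calM(\Gamma)$ and $M\ge1$ there are nodes $t_1<\dots<t_M$ in $\mathring\Gamma$ and non-zero weights $\lambda_1,\dots,\lambda_M$ of one sign such that $\int f\,d\nu=\sum_k\lambda_kf(t_k)$ for all polynomials $f$ of degree less than $2M$.
\end{prop}

\subsection{Sign changes and interlacing}
\hfill\\

The zero set of a polynomial $f$ is denoted by $\calZ[f]$, and $f$ is real-rooted when this set lies in $\bbR$. For real $f\ne0$, let $S_\Gamma(f)$ be the number of points of $\mathring\Gamma$ at which $f$ changes sign. We set $S_\Gamma(0)=\deg0=-1$, so that $S_\Gamma(f)\le\deg f$ always holds.

We say that $f$ alternates on $y_1<\dots<y_M$ if the numbers $(-1)^kf(y_k)$ are all $\ge0$ or all $\le0$.

\begin{lem}\label{lem:alternation}
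If a real polynomial $f\ne0$ alternates on $M$ points, then $\deg f\ge M-1$.
\end{lem}
\begin{proof}
Otherwise the coefficient $\sum_kf(y_k)/\prod_{i\ne k}(y_k-y_i)$ of $x^{M-1}$ in Lagrange's formula is zero. No two of its terms have opposite signs, so $f$ vanishes at all $M$ points, and $f=0$.
\end{proof}

For real polynomials, $P\sim Q$ (interlacing) means that their zeros are real, simple, and not shared, and that zeros of $P$ and zeros of $Q$ occur in turn along $\bbR$. We write
\[
W(f_1,\dots,f_\ell;z)=\det\Big(\tfrac{d^{\,i-1}}{dz^{\,i-1}}f_k(z)\Big)_{i,k=1}^\ell
\]
for the Wronskian. The next lemma is a form of the Hermite--Kakeya theorem. It is also used in~\cite{KV}, and we include the usual partial fraction proof.

\begin{lem}\label{lem:HK}
Let $P,Q$ be real polynomials, not both constant, with $Q$ real-rooted and $\deg P\le\deg Q+1$. Then $P\sim Q$ exactly when $W(Q,P)$ has no real zeros.
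\end{lem}
\begin{proof}
If $Q$ is constant, both conditions hold. Otherwise, each condition forces the zeros $x_1<\dots<x_N$ of $Q$ to be simple with $P(x_k)\ne0$, so we assume this. Then
\[
f:=\frac PQ=ax+b+\sum_k\frac{c_k}{x_k-x},\qquad
\frac{W(Q,P)}{Q^2}=f'=a+\sum_k\frac{c_k}{(x_k-x)^2},
\]
where $c_k=-P(x_k)/Q'(x_k)\ne0$. Choose the sign of $P$ so that $c_N>0$. Looking at the points $x_k$ and at infinity, we see that $W(Q,P)$ has no real zeros if and only if
\begin{equation}\label{eq:positive}
a\ge0\quad\text{and}\quad c_1,\dots,c_N>0.
\end{equation}

Under~\eqref{eq:positive} we have $f'>0$ on each component of $\bbR\setminus\calZ[Q]$. Thus $f$ has one simple zero in each bounded component. In each unbounded component it has at most one, and exactly one if $a>0$. This leaves no room for a pair of non-real zeros of $P$, so $P\sim Q$.

Conversely, let $P\sim Q$. Then $P$ and $Q'$ both alternate on the $x_k$, so all $c_k>0$. If $a\ne0$, then $P$ has $N+1$ zeros, and exactly one of them exceeds $x_N$. Since $f(x_N+)=-\infty$, this gives $a>0$.
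\end{proof}

\section{Multiple orthogonal polynomials}\label{ss:MOPRL}

\subsection{Normality}
\hfill\\

Let $\Pi_N$ be the space of complex polynomials of degree less than $N$, let $\Pi_{\bm n}=\Pi_{n_1}\times\dots\times\Pi_{n_r}$, and let $\bm e_1,\dots,\bm e_r$ be the unit multi-indices. For a vector of polynomials $\bm B$, put
\[
I_k(\bm B)=\sum_{j=1}^r\int B^{(j)}(x)x^k\,d\mu_j(x).
\]
The moment matrix $H_{\bm n}[\bm\mu]$ has entries $\int x^{i+k}d\mu_j$. Its rows are labelled by the pairs $(j,i)$ with $0\le i<n_j$, and its columns by $0\le k<\abs{\bm n}$. This is the matrix of the linear system~\eqref{eq:typeII}, and its transpose is the matrix of~\eqref{eq:typeI}. Hence $\bm n$ is normal if and only if $\det H_{\bm n}[\bm\mu]\ne0$, that is, if and only if
\begin{equation}\label{eq:normal}
\text{no non-zero }\bm B\in\Pi_{\bm n}\text{ satisfies }I_k(\bm B)=0\text{ for all }0\le k<\abs{\bm n}.
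\end{equation}
The empty determinant is $1$.

\subsection{Wronskians and Christoffel transforms}
\hfill\\

\begin{lem}\label{lem:twoBases}
Let $\bm n$ have any number of components, with $n_1\ge\ell\ge1$, and put $N=\abs{\bm n}-\ell$. Let $L:\Pi_{\bm n}\to\bbC^N$ be linear and onto, and let $\bm v_1,\dots,\bm v_\ell\in\ker L$ be linearly independent. Denote by $L_z$ the matrix, in the monomial basis of $\Pi_{\bm n-\ell\bm e_1}$, of the map
\[
\bm B\mapsto L\big((x-z)^\ell B^{(1)},B^{(2)},\dots\big).
\]
Then $W(v_1^{(1)},\dots,v_\ell^{(1)};z)=c\det L_z$, where $c\ne0$ does not depend on $z\in\bbC$.
\end{lem}
\begin{proof}
Consider the map $\Pi_{\bm n}\to\bbC^\ell\times\bbC^N$ that sends $\bm B$ to the derivatives of $B^{(1)}$ at $z$ of orders $0,\dots,\ell-1$, followed by $L\bm B$. We write it in two bases of $\Pi_{\bm n}$. The first consists of $\bm v_1,\dots,\bm v_\ell$ and fixed $L$-preimages of the standard basis of $\bbC^N$. The second is the monomial basis, with the monomials in the first component replaced by
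\[
(x-z)^i\quad(0\le i<\ell),\qquad (x-z)^\ell x^i\quad(0\le i<n_1-\ell).
\]
The two matrices are
\[
\begin{pmatrix}\mathcal W_z&*\\0&\mathrm{Id}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\operatorname{diag}(0!,\dots,(\ell-1)!)&0\\ *&L_z\end{pmatrix},
\]
where $\mathcal W_z$ is the Wronskian matrix. The first basis does not depend on $z$, and the second is unitriangular with respect to the monomials. So the determinant of the change of basis is a non-zero constant.
\end{proof}

\begin{thm}\label{thm:identity}
Let $\bm k_1,\dots,\bm k_\ell$ be normal indices, each obtained from the previous one by adding some $\bm e_j$. Then
\begin{equation}\label{eq:WII}
W(P_{\bm k_1},\dots,P_{\bm k_\ell};z)=c\,\det H_{\bm k_1}[(x-z)^\ell\bm\mu],
\end{equation}
and, provided $\bm k_\ell-\ell\bm e_1\in\bbN^r$,
\begin{equation}\label{eq:WI}
W(A^{(1)}_{\bm k_1},\dots,A^{(1)}_{\bm k_\ell};z)=c'\det H_{\bm k_\ell-\ell\bm e_1}[((x-z)^\ell\mu_1,\mu_2,\dots,\mu_r)],
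\end{equation}
with non-zero constants $c,c'$.
\end{thm}
\begin{rem}
Relabelling the measures gives~\eqref{eq:WI}, and hence the type I criteria below, for every component $A^{(j)}$.
\end{rem}
\begin{rem}
Taking zero sets gives the higher order criteria stated without proof in~\cite[Sect.~6]{KV}, with one correction. The type I index appears there as $\bm k_1-\bm e_1$, which equals $\bm k_\ell-\ell\bm e_1$ only if every step is $\bm e_1$.
\end{rem}
\begin{proof}
For~\eqref{eq:WII}, apply Lemma~\ref{lem:twoBases} to the one-component space $\Pi_{\abs{\bm k_1}+\ell}$, with $Lf$ the list of integrals $\int fx^i\,d\mu_j$, $0\le i<(\bm k_1)_j$. This map is onto because $\bm k_1$ is normal. The polynomials $P_{\bm k_s}$ lie in its kernel and have distinct degrees. The matrix $L_z$ is the one in~\eqref{eq:WII}.

For~\eqref{eq:WI}, apply the lemma to $\Pi_{\bm k_\ell}$ and $L=(I_0,\dots,I_{N-1})$, where $N=\abs{\bm k_\ell}-\ell$. This map is onto because $\bm k_\ell$ is normal. The first of the functionals $I_0,I_1,\dots$ not vanishing on $\bm A_{\bm k_s}$ is $I_{N+s-1}$, so these vectors lie in $\ker L$ and are independent. The matrix $L_z$ is the transpose of the one in~\eqref{eq:WI}.
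\end{proof}

\subsection{Nikishin systems and their perfectness}
\hfill\\

The $m$-function of a measure $\sigma$ is $m_\sigma(x)=\int\frac{d\sigma(t)}{t-x}$.

\begin{defn}
Let $\Gamma_1,\Gamma_2$ be closed intervals with disjoint interiors, and let $\sigma_j\in\calM(\Gamma_j)$. The Nikishin system $\calN(\sigma_1,\sigma_2)$ is the pair $(\mu_1,\mu_2)=(\sigma_1,m_{\sigma_2}\sigma_1)$. When the intervals touch, finiteness of $\mu_2$ is part of the definition.
\end{defn}

The following lemma is the main step.

\begin{lem}\label{lem:signs}
Let $\sigma\in\calM(\Gamma)$ and $d\in\bbN$. Let $A,B$ be real polynomials, not both zero, with $\deg A\le d-1$ and $\deg B\le d$. If $A+Bm_\sigma$ vanishes at $K$ distinct points of $\bbR\setminus\Gamma$, then
\[
S_\Gamma(A)\ge K-d-1,\qquad S_\Gamma(B)\ge K-d.
\]
\end{lem}
\begin{proof}
Call the points $x_1,\dots,x_K$, and put $w(x)=\prod_i(x-x_i)$. On $\Gamma$ this polynomial has constant sign and is bounded away from zero, so $\sigma/w\in\calM(\Gamma)$. Take the Gauss quadrature for $\sigma/w$ with $M>K+d+1$ nodes, and define polynomials $q$ and $p$, with $\deg p\le M-1$, by
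\[
q(x)=\prod_{k=1}^M(x-t_k),\qquad \frac{p(x)}{q(x)}=\sum_{k=1}^M\frac{\lambda_kw(t_k)}{t_k-x}.
\]
The values $p(t_k)=-\lambda_kw(t_k)q'(t_k)$ are non-zero and alternate in sign. Hence $p$ has a zero $y_k$ in each $(t_k,t_{k+1})$, and $q$ alternates on $y_1,\dots,y_{M-1}$.

The quadrature is exact for the polynomial $w(t)/(t-x_i)$, which says that $m_\sigma(x_i)=p(x_i)/q(x_i)$. Therefore
\begin{equation}\label{eq:key}
Aq+Bp=wR,\qquad \deg R\le M+d-K-1,
\end{equation}
for a real polynomial $R$. Here $R\ne0$, since otherwise $B$ would vanish at all $M>d$ nodes, giving $B=0$ and then $A=0$.

If $B\ne0$, choose a polynomial $b$ of degree $S_\Gamma(B)$ with $bB\ge0$ on $\Gamma$. At the points $t_k$ we have $bR=(bB/w)\,p$, so $bR$ alternates on them. If $A\ne0$, choose $a$ in the same way for $A$. At the points $y_k$ we have $aR=(aA/w)\,q$, so $aR$ alternates on them. By Lemma~\ref{lem:alternation},
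\[
S_\Gamma(B)+\deg R\ge M-1,\qquad S_\Gamma(A)+\deg R\ge M-2.
\]
These inequalities also hold for $B=0$ and for $A=0$, because $R$ then vanishes at all $t_k$ or at all $y_k$, respectively. Now insert the degree bound from~\eqref{eq:key}.
\end{proof}

The lattice $\bbN^2$ is covered by the two cones
\[
C_1=\{\bm n: n_1+1\le n_2\},\qquad C_2=\{\bm n:n_1+1\ge n_2\}.
\]

\begin{prop}\label{prop:count}
Let $\bm\mu=\calN(\sigma_1,\sigma_2)$, $\bm n\in C_j$, and $0\le s\le\abs{\bm n}$. If $\bm B\in\Pi_{\bm n}$ is real and non-zero, and $I_k(\bm B)=0$ for $0\le k<\abs{\bm n}-s$, then
\begin{equation}\label{eq:count}
S_{\Gamma_2}(B^{(j)})\ge n_j-s.
\end{equation}
\end{prop}
\begin{proof}
Put $K=\abs{\bm n}-s$ and $F=B^{(1)}+B^{(2)}m_{\sigma_2}$, so that $\int uF\,d\sigma_1=0$ for all $u\in\Pi_K$. Suppose that $F$ has fewer than $K$ zeros in $\mathring\Gamma_1$. Then some non-zero $u\in\Pi_K$ satisfies $uF\ge0$ on $\mathring\Gamma_1$. This inequality extends by continuity to any endpoint that is an atom of $\sigma_1$. (If that endpoint lies in $\Gamma_2$, use finiteness of $\mu_2$ and monotone convergence.) Since $uF$ has finitely many zeros in $\Gamma_1$ and $\sigma_1$ has infinite support, $\int uF\,d\sigma_1>0$, a contradiction.

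So $F$ has at least $K$ zeros in $\mathring\Gamma_1\subseteq\bbR\setminus\Gamma_2$. Apply Lemma~\ref{lem:signs} with $d=n_2-1$ if $j=1$, and with $d=n_1$ if $j=2$.
\end{proof}

\begin{cor}\label{cor:perfect}
The system $\calN(\sigma_1,\sigma_2)$ is perfect.
\end{cor}
\begin{proof}
The moments are real, so it is enough to check~\eqref{eq:normal} for real $\bm B$. Choose $j$ with $\bm n\in C_j$. For $s=0$, the inequality~\eqref{eq:count} contradicts $\deg B^{(j)}<n_j$.
\end{proof}

\section{Zero location}\label{ss:location}

\subsection{Zero location for type I and type II polynomials}
\hfill\\

\begin{thm}[{\cite[Thms~4.1 and~4.8]{KV}}]\label{thm:location}
Suppose that $\bm n$ is normal for $\bm\mu$, and let $z\in\bbC$.
\begin{enumerate}[(i)]
\item $P_{\bm n}(z)=0$ if and only if $\bm n$ is not normal for $(x-z)\bm\mu$.
\item For $n_1\ge1$, $A^{(1)}_{\bm n}(z)=0$ if and only if $\bm n-\bm e_1$ is not normal for $((x-z)\mu_1,\mu_2,\dots,\mu_r)$.
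\end{enumerate}
\end{thm}
\begin{proof}
Take $\ell=1$ in Theorem~\ref{thm:identity}.
\end{proof}

\subsection{Zero location for Nikishin systems}
\hfill\\

\begin{thm}[{\cite[Thm~4.13]{KV}}]\label{thm:NikLocation}
Let $\bm\mu=\calN(\sigma_1,\sigma_2)$, $j\in\{1,2\}$, and $\bm n\in C_j$ with $n_j\ge1$. Then $A^{(j)}_{\bm n}$ has degree $n_j-1$, and all of its zeros are simple and lie in $\mathring\Gamma_2$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:count} with $s=1$, we have $n_j-1\le S_{\Gamma_2}(A^{(j)}_{\bm n})\le\deg A^{(j)}_{\bm n}\le n_j-1$.
\end{proof}

\section{Zero interlacing}\label{ss:interlacing}

\subsection{Zero interlacing for type I and type II polynomials}
\hfill\\

\begin{thm}[{\cite[Thms~5.1 and~5.5]{KV}}]\label{thm:interlacing}
Suppose that $\bm n$ is normal for $\bm\mu$.
\begin{enumerate}[(i)]
\item If $\bm n+\bm e_j$ is normal, then $\calZ[W(P_{\bm n},P_{\bm n+\bm e_j})]$ equals
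\[
\{z\in\bbC:\bm n\text{ is not normal for }(x-z)^2\bm\mu\}.
\]
If, in addition, both polynomials are real and $P_{\bm n}$ is real-rooted, then $P_{\bm n}\sim P_{\bm n+\bm e_j}$ exactly when this set contains no real point.
\item If $n_1\ge2$ and $\bm n-\bm e_j$ is normal, then $\calZ[W(A^{(1)}_{\bm n-\bm e_j},A^{(1)}_{\bm n})]$ equals
\[
\{z\in\bbC:\bm n-2\bm e_1\text{ is not normal for }((x-z)^2\mu_1,\mu_2,\dots,\mu_r)\}.
\]
If, in addition, $\bm n-\bm e_1$ is normal, both polynomials are real, and $A^{(1)}_{\bm n}$ is real-rooted, then $A^{(1)}_{\bm n}\sim A^{(1)}_{\bm n-\bm e_j}$ exactly when this set contains no real point.
\end{enumerate}
\end{thm}
\begin{proof}
The zero sets are given by Theorem~\ref{thm:identity} with $\ell=2$. For interlacing, use Lemma~\ref{lem:HK} with $Q=P_{\bm n}$ or $Q=A^{(1)}_{\bm n}$. In (i) its degree hypotheses are clear. In (ii) they hold because $\deg A^{(1)}_{\bm n}=n_1-1\ge1$: a smaller degree would put $\bm A_{\bm n}$ in $\Pi_{\bm n-\bm e_1}$, violating~\eqref{eq:normal} for $\bm n-\bm e_1$.
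\end{proof}

\subsection{Zero interlacing for Nikishin systems}
\hfill\\

\begin{thm}[{\cite[Thm~5.8]{KV}}]\label{thm:NikInterlacing}
Let $\bm\mu=\calN(\sigma_1,\sigma_2)$, $j\in\{1,2\}$, and $\bm n\in C_j$ with $n_j\ge2$. Then any two of $A^{(j)}_{\bm n}$, $A^{(j)}_{\bm n-\bm e_1}$, $A^{(j)}_{\bm n-\bm e_2}$ interlace.
\end{thm}
\begin{rem}
For $n_j\le1$ these polynomials, where defined, are constants, so there is nothing to interlace.
\end{rem}
\begin{proof}
The hypotheses give $n_1,n_2\ge1$. The vectors $\bm A_{\bm n}$, $\bm A_{\bm n-\bm e_1}$, $\bm A_{\bm n-\bm e_2}$ lie in $\Pi_{\bm n}$ and are annihilated by $I_k$ for $k<\abs{\bm n}-2$. No two of them are proportional. Indeed, $I_{\abs{\bm n}-2}$ vanishes on the first and not on the other two. If those two were proportional, they would lie in $\Pi_{\bm n-\bm e_1-\bm e_2}$, contrary to~\eqref{eq:normal} and Corollary~\ref{cor:perfect}.

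Let $P,Q$ be the $j$-th components of two of these vectors, with $\deg P\le\deg Q$, and let $f=\alpha P+\beta Q$ with real $(\alpha,\beta)\ne(0,0)$. Proposition~\ref{prop:count} with $s=2$ gives
\[
0\le n_j-2\le S_{\Gamma_2}(f)\le\deg f\le n_j-1.
\]
Thus $f\ne0$. Its zeros are real and simple, because a non-real or multiple zero would force $\deg f\ge S_{\Gamma_2}(f)+2$. In particular, $Q$ is real-rooted. Moreover, $W(Q,P)$ has no real zero, since at such a point some $f$ would vanish together with $f'$. By Lemma~\ref{lem:HK}, $P\sim Q$.
\end{proof}

\end{document}
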